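\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage{amssymb,eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\frso}{\mathfrak{so}}
\newcommand{\frsp}{\mathfrak{sp}}
\newcommand{\frsu}{\mathfrak{su}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frd}{\mathfrak{d}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frj}{\mathfrak{j}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\fro}{\mathfrak{o}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
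\newcommand{\frr}{\mathfrak{r}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Quadratic Lie algebras of dimension at most 17]{Classification of non solvable quadratic Lie algebras of dimension at most 17}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non solvable irreducible quadratic Lie algebras of dimension $\leq 17$ are classified over every field of characteristic $0$. Over an algebraically closed field, the number of non solvable irreducible quadratic Lie algebras of dimension $n$ is shown to be finite exactly when $n\leq 13$ or $n=15$, and the number of perfect ones exactly when $n\leq 16$ or $n=18$.
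\end{abstract}


\maketitle

\section{Introduction}

All algebras and modules below have finite dimension over a field $\bF$ of characteristic $0$.

A \emph{quadratic} Lie algebra carries a nondegenerate symmetric bilinear form $B$ with $B([x,y],z)=B(x,[y,z])$. Such an algebra is an orthogonal sum of \emph{irreducible} ones, and these can be built inductively by the \emph{double extensions} of Medina and Revoy \cite{MR}. The construction does not decide when two of the resulting algebras are isomorphic, and complete lists exist only in low dimension.

The real nilpotent quadratic Lie algebras are known up to dimension $10$ \cite{FS,Kath}. The solvable ones are known up to dimension $8$ over $\bC$ \cite{DU}, and they have recently been described up to dimension $7$ over any field of characteristic $\ne 2$ \cite{BR}. In the non solvable case, Campoamor-Stursberg \cite{CS} reached dimension $9$ over $\bR$. Benayadi and Elduque \cite{BE} then reached dimension $13$, over algebraically closed fields and over $\bR$. To our knowledge this bound has not been improved since (see the introduction of \cite{BR}).

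Here we classify, up to isomorphism of Lie algebras, the non solvable irreducible quadratic Lie algebras of dimension $\leq 17$ over \emph{any} field of characteristic $0$ (Theorem \ref{th:main}). Over a general field the parameters are data from linear algebra, such as a form or a skew-symmetric operator, and we determine exactly when two sets of data give isomorphic algebras. Over an algebraically closed field this yields an explicit list. Continuous families appear in dimension $14$, and continuous families of perfect algebras in dimension $17$. We also determine, with no bound on $n$, the dimensions $n$ in which there are only finitely many algebras, or only finitely many perfect ones (Theorem \ref{th:finite}).

As in \cite{BE}, the starting point is that the Levi subalgebra almost always has dimension $3$. Instead of the Jordan algebras used there, we study the invariant $3$-form (cf.\ \cite{PU}) and an associated curvature tensor. The description of this tensor by a quartic comes from the theory of hyper-K\"ahler symmetric spaces \cite{AC,KO2}. The comparison of invariant forms through the centroid is used in \cite{CBR}, and Example \ref{ex:borel} is a quadratic extension in the sense of \cite{KO1}.

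Section \ref{se:prelim} collects the tools, and Section \ref{se:any} contains the classification. Section \ref{se:closed} specializes it to algebraically closed fields and to $\bR$, and proves the finiteness theorem.

\section{Definitions and preliminary results}\label{se:prelim}

A quadratic Lie algebra is \emph{irreducible} if it has no nondegenerate ideals other than $0$ and itself. Its \emph{centroid} consists of the linear maps that commute with all inner derivations. The center, denoted by $\frz$, is the orthogonal of the derived algebra.

We identify a quadratic space $(N,B)$ with its dual, and $X\in\frso(N)$ with the $2$-form $B(X\cdot,\cdot)$, so that $\frso(N)=\wedge^2N$. A bracket leaving $B$ invariant is encoded by the $3$-form $\Omega(x,y,z)=B([x,y],z)$. For dual bases $(e_i)$ and $(e^i)$, the Jacobi identity reads
\begin{equation}\label{eq:jacobi}
\textstyle\sum_i\iota_{e_i}\Omega\wedge\iota_{e^i}\Omega=0.
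\end{equation}

Let a Lie algebra $\frs$ act by skew derivations on a quadratic Lie algebra $\fra$. The \emph{double extension} is the space $\frg(\fra)=\frs\oplus\fra\oplus\frs^*$, in which $\frs$ is a subalgebra acting naturally on $\fra$ and $\frs^*$, $[\fra+\frs^*,\frs^*]=0$, and
\[
[u,v]=[u,v]_\fra+\bigl(x\mapsto B(xu,v)\bigr)\qquad(u,v\in\fra).
\]
Its form is the orthogonal sum of $B$ and the pairing of $\frs$ with $\frs^*$. For $\fra=0$ this is the trivial $T^\star$-extension $T_0^\star(\frs)$.

The double extension of $\frm$ by a single skew derivation $\delta$ is denoted by $\frm_\delta$. Up to isometry, it does not change if $\delta$ is rescaled or an inner derivation is added to it. A quadratic Lie algebra with an isotropic central vector $z\neq0$ has the form $\frm_\delta$ with $\frm=z^\perp/\bF z$ \cite[Propositions 2.9 and 2.11]{FS}. These facts hold equivariantly when the vectors and derivations involved are invariant under a semisimple Lie algebra.

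\begin{definition}
Let $\frs$ be semisimple.
\begin{enumerate}
\item An \emph{$\frs$-algebra} is a solvable quadratic Lie algebra on which $\frs$ acts by skew derivations. It is \emph{admissible} if no nonzero nondegenerate ideal is annihilated by $\frs$. An abelian admissible $\frs$-algebra is called an \emph{orthogonal module}.
\item An \emph{isomorphism} from an $\frs$-algebra to an $\frs'$-algebra is a Lie algebra isomorphism that is equivariant for some isomorphism $\frs\to\frs'$. It is a \emph{similarity} if it multiplies the form by a scalar, its \emph{multiplier}, and an \emph{isometry} if the multiplier is $1$.
\end{enumerate}
\end{definition}

Similar $\frs$-algebras have isomorphic double extensions, since the multiplier is absorbed by rescaling $\frs^*$.

\begin{proposition}\label{pr:structure}
A non solvable and non simple irreducible quadratic Lie algebra $\frg$, with Levi subalgebra $\frs$ and radical $\frr$, is isomorphic to $\frg(\fra)$ for the admissible $\frs$-algebra $\fra=\frr/\frr^\perp$. Conversely, if $\frs$ is simple and $\fra$ is admissible, then $\frg(\fra)$ is irreducible.
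\end{proposition}

\begin{proof}
By \cite[Proposition 2.4]{BE}, $\frr^\perp\subseteq\frz(\frr)$, and $B$ identifies $\frr^\perp$ with $\frs^*$. Thus $\frs\oplus\frr^\perp$ is nondegenerate, and its orthogonal complement is an $\frs$-invariant complement $\fra$ of $\frr^\perp$ in $\frr$. By the invariance of $B$, the bracket is that of $\frg(\fra)$ (see also \cite{MR}). An ideal of $\fra$ annihilated by $\frs$ is an ideal of $\frg$, so $\fra$ is admissible.

If $\frs$ is simple and $\frg(\fra)=\frj\perp\frj^\perp$, then one of these ideals, say $\frj$, is solvable, and the other contains $\frs$. Then $\frj$ centralizes $\frs$, so $\frj\subseteq\fra$, and $\frj=0$ by admissibility.
\end{proof}

For an $\frs$-algebra $\fra$ we use the following notation throughout:
\[
\fra=M\perp\frd,\qquad M=[\frs,\fra],\qquad\frd=\fra^\frs .
\]
The subalgebra $\frd$ acts on $M$ through a homomorphism $\rho\colon\frd\to\frso(M)^\frs$. We put
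\[
\frl=\rho(\frd),\qquad\frk=\ker\rho,\qquad\frh=\frk^\perp\cap\frd .
\]
The ideal $\frh$ of $\frd$ is the projection of $[M,M]$ on $\frd$. Derivations of a solvable Lie algebra take values in its nilradical, so $M$ and $\frh$ lie in the nilradical of $\fra$. Admissibility means that $\frk$ contains no nonzero nondegenerate ideal of $\frd$. The restriction of $\Omega$ to $M$ is denoted by $\Omega_M$. It vanishes if and only if $[M,M]\subseteq\frd$.

An isomorphism of Lie algebras need not respect the forms. The next lemma limits the discrepancy.

\begin{lemma}\label{le:rigid}
Let $\fra,\fra'$ be admissible for three-dimensional simple algebras $\frs,\frs'$, and assume $\frg(\fra)\cong\frg(\fra')$. Then there are an isomorphism $f\colon\fra\to\fra'$ and a unipotent self-adjoint element $Z$ of the centroid of $\fra$, commuting with $\frs$, such that $fZ$ multiplies the form by a scalar and $(Z-1)M\subseteq[M,M]$.

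In particular, if $\Omega_M=0$, then $Z$ is the identity on $M+\frh$.
\end{lemma}

\begin{proof}
By Malcev's theorem there is an isomorphism $\Phi\colon\frg=\frg(\fra)\to\frg(\fra')$ with $\Phi(\frs)=\frs'$. Write $B'(\Phi x,\Phi y)=B(Px,y)$. Then $P$ is self-adjoint and lies in the centroid. As $P(\frr)$ is a solvable ideal, $P$ preserves $\frr$, and hence $\frr^\perp$. Therefore $\Phi(\frr^\perp)=\frr'^\perp$, and $\Phi$ induces an isomorphism $f\colon\fra\to\fra'$.

On $\frg/\frr$, $P$ acts as a scalar $\lambda\ne0$. The generalized eigenspace of $\lambda$ is a nondegenerate ideal, so it equals $\frg$. Thus $P=\lambda(1+N)$, with $N$ nilpotent and $N\frg\subseteq\frr$. Let $Z$ be the map induced by $(1+N)^{-1/2}$ on $\frr/\frr^\perp$. Then $fZ$ multiplies the form by $\lambda$. Finally, $N\frs\subseteq[\frs,\frr]=M+\frs^*$, whence $NM=[N\frs,M]\subseteq[M,M]+\frs^*$.

If $\Omega_M=0$, then $(Z-1)M\subseteq M\cap\frd=0$, and $Z[m,m']=[Zm,m']=[m,m']$ for $m,m'\in M$.
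\end{proof}

The list in the following lemma is well known (see \cite{FS,BR}). In it, $t,t^*$ is a hyperbolic pair, $U$ and $U^*$ are dual totally isotropic planes, and $w$ is non isotropic.

\begin{lemma}\label{le:small}
A non abelian solvable quadratic Lie algebra $\fre$ of dimension $\leq5$ is one of the following:
\begin{enumerate}
\item $\fro(E)=\bF t\oplus E\oplus\bF t^*$ with $\Omega=t^*\wedge\tau$, where $E$ is a quadratic plane and $0\neq\tau\in\frso(E)$;
\item $\fro(E)\perp\bF w$;
\item $\frn(U)=U\oplus\bF w\oplus U^*$ with $\Omega=w\wedge\xi_1\wedge\xi_2$, where $\xi_1,\xi_2$ is a basis of $U^*$.
\end{enumerate}
Its skew derivations modulo the inner ones are, respectively, $0$, $\bF\,t^*\wedge w$ and $\frsl(U)$. Any nilpotent element of its centroid annihilates $[\fre,\fre]$.
\end{lemma}

\begin{proof}
A non abelian solvable quadratic Lie algebra has $\frz\cap\frz^\perp\neq0$, since otherwise its derived algebra would be perfect. So it is a double extension by one derivation. It follows first that the algebras of dimension $\le3$ are abelian. Hence $\fre$ is the double extension of an abelian algebra of dimension $2$ or $3$ by some $\tau\ne0$. In dimension $3$, $\tau$ is semisimple or nilpotent. This gives the list.

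In (1) and (2), a skew derivation $\delta$ preserves $\bF t^*$ and maps $t$ into the nilradical $(t^*)^\perp$, so $\delta t^*=0$. After subtracting an element of $\ad E$, we may assume that $\delta t$ is central. Then $\delta$ commutes with $\ad t$ and preserves $E$ and $E^\perp$. It is a multiple of $\ad t$ on $E$. On $E^\perp$ it is $0$ in case (1), and a multiple of the outer derivation $t^*\wedge w$ in case (2).

In (3), $\delta$ acts as zero on the nondegenerate line $[\fre,\fre]/\frz\cong\wedge^2U$. So it induces an element of $\frsl(U)$ on $\fre/[\fre,\fre]$. If this element is zero, then $\delta\in w\wedge U^*+\wedge^2U^*=\ad\fre$.

For $N$ in the centroid, $B(N[x,y],z)$ is an alternating form on the three-dimensional space $\fre/\frz$, so it is a multiple of $\Omega$. Thus $N$ is a scalar on $[\fre,\fre]$.
\end{proof}

Let now $\frs$ be simple of dimension $3$, that is, the algebra of trace zero elements of a quaternion algebra $\calQ$. Over the algebraic closure $\overline\bF$, let $V_p$ be the irreducible module of dimension $p+1$, with invariant form $(\cdot|\cdot)$, and put $V=V_1$. An orthogonal module over $\overline\bF$ is a sum of components $V_p\otimes\calT_p$ with $p\geq1$, where $\calT_p$ is quadratic for even $p$ and symplectic for odd $p$. The algebra $\frso(M)^\frs$ is the product of the corresponding $\frso(\calT_p)$ and $\frsp(\calT_p)$. We write $\calT=\calT_1$ and $\calJ=\calT_2$, and identify $\frsp(\calT)$ with $S^2\calT$.

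For even $p$, $V_p$ is defined over $\bF$, and $V_2=\frs$. The module $V$ is defined over $\bF$ only if $\frs=\frsl(V)$ is split. In that case $\GL(V)$ acts on $V\otimes\calT$ by similarities, with multiplier the determinant.

The only $\bF$-form of $V\oplus V$ is the module $H=\calQ$, with $\frs$ acting by left multiplication. Its invariant symmetric forms are the multiples of the norm. We have $\wedge^2H=\Lambda_+\oplus\Lambda_-$, where $\Lambda_+=(\wedge^2H)^\frs$ and $\Lambda_-\cong V_2$. The norm identifies $\Lambda_+$ and $\Lambda_-$ with the right and left multiplications by $\frs$. On each of them, the wedge product $\langle\cdot,\cdot\rangle$, with values in $\wedge^4H\cong\bF$, is a nonzero multiple of the Killing form.

\section{Classification of the non solvable irreducible quadratic Lie algebras of dimension $\leq17$ over arbitrary fields}\label{se:any}

\begin{proposition}\label{pr:levi}
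Let $\frg$ be as in Proposition \ref{pr:structure}, with $\dim\frg\le17$ and $\dim\frs>3$. Then either $\frg\cong T_0^\star(\frs)$ with $\frs$ simple of dimension $6$ or $8$, or $\frg$ is the double extension of a four-dimensional quadratic space $E$ by $\frso(E)$. The latter algebras are irreducible, and two of them are isomorphic if and only if the quadratic spaces are similar.
\end{proposition}

\begin{proof}
As $\dim\frg=2\dim\frs+\dim\fra$, either $\dim\frs=8$ and $\dim\fra\leq1$, or $\dim\frs=6$ and $\dim\fra\leq5$. An ideal $\frs_0$ of $\frs$ acting trivially on $\fra$ gives a nondegenerate ideal $\frs_0\oplus\frs_0^*$ of $\frg$. So either $\fra=0$ and $\frs$ is simple, or the action is faithful.

In the second case $\frs$ is a form of $\frsl_2\oplus\frsl_2$, and $M$ is a form of the tensor product of the two natural modules. Hence $\frs=\frso(M)$ and $\frso(M)^\frs=0$. Admissibility gives $\frd=0$, and $\fra=M$ is abelian because it is an irreducible module. Any nonzero ideal of $\frs$ generates an ideal of $\frg$ containing $M\oplus\frs^*$, so $\frg$ is irreducible. Finally, $M=\frr/[\frr,\frr]$, and its invariant form is unique up to scalars.
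\end{proof}

From now on $\dim\frs=3$, and we have to classify the admissible $\frs$-algebras of dimension $\leq11$. We begin with the case $\Omega_M=0$. Put $R(m,m')=\rho([m,m'])$ for $m,m'\in M$. As a tensor, $R=\sum_i\rho(w_i)\otimes\rho(w^i)$ for dual bases of $\frd$. It is $\frd$-invariant, its values span $\rho(\frh)$, and the Jacobi identity gives
\begin{equation}\label{eq:bianchi}
R(m,m')m''+R(m',m'')m+R(m'',m)m'=0.
\end{equation}

The next lemma adapts known facts on hyper-K\"ahler symmetric spaces with abelian holonomy \cite{AC,KO2}.

\begin{lemma}\label{le:R}
Let $\bF$ be algebraically closed and let $\fra$ be an $\frs$-algebra with $\Omega_M=0$.
\begin{enumerate}
\item $R(\cdot,\cdot)$ vanishes on, and its values annihilate, the components $V_p\otimes\calT_p$ with $p\geq2$.
\item If $\rho(\frh)$ is abelian, then $\rho(\frh)M$ is totally isotropic.
\item If $\dim\calT=2$ and $R\ne0$, then $V\otimes\calT$ generates a nondegenerate ideal $(V\otimes\calT)\oplus\bF w$, and $w\in\frd$ acts on $\calT$ as a nonzero nilpotent map.
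\end{enumerate}
\end{lemma}

\begin{proof}
By Schur's lemma, $R(m,m')=0$ if $m$ and $m'$ lie in different components. If they lie in the same one, \eqref{eq:bianchi} then shows that $R(m,m')$ annihilates all the others. On $V_p\otimes\calT_p$ we have $R(u\otimes x,v\otimes y)=(u|v)R_{x,y}$, with $R_{x,y}$ acting on $\calT_p$. If $p\ge2$, evaluate \eqref{eq:bianchi} at $u\otimes x$, $v\otimes y$, $u'\otimes z$, with $u,v,u'$ linearly independent and $(u|v)\neq0$. This gives $R_{x,y}z=0$ and proves (1).

For $p=1$, $R_{x,y}$ is symmetric in $x,y$, and the choice $u'=u$ shows that $R_{x,y}z$ is symmetric in $x,y,z$. Let $\omega$ be the form on $\calT$, and consider
\[
\omega(R_{x,y}z,R_{x',y'}z')=-\omega(z,R_{x,y}R_{x',y'}z').
\]
This expression is symmetric in $x,y,z$ and in $x',y',z'$. If $\rho(\frh)$ is abelian, it is also invariant under the exchange of $(x,y)$ and $(x',y')$, so it is symmetric in all six variables. But it changes sign when the two triples are exchanged. Hence it vanishes, which is (2).

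In (3), $\rho(\frh)$ is a nonzero space of nilpotent elements of $\frsl(\calT)$, so it is a line $\bF x^2$. The invariance of $R$ forces $\frd$ to centralize $x^2$. Thus $d\in\frd$ acts on $\calT$ as $B(w,d)x^2$ for some $w\in\frd$. Since $B(w,\cdot)$ is a character, $w$ is central in $\frd$. It spans $[V\otimes\calT,V\otimes\calT]$, so it annihilates the other components by (1). Finally, $B(w,w)\ne0$ because $R\neq0$.
\end{proof}

\begin{example}\label{ex:n}
Let $\frs=\frsl(V)$, and let $\frn=\frn(V)$ with $B(w,w)=1$. The group $\GL(V)$ acts on $\frn$ by similarities with multiplier $\det^2$, and $\frg(\frn)$ is the algebra in \cite[Example 3.14]{BE}. For any orthogonal module $M'$ of dimension $\leq6$, the $\frs$-algebra $\frn\perp M'$ is admissible. \qed
\end{example}

\begin{example}\label{ex:q}
Let $U$ be a copy of the module $H$, and give $M=U\oplus U^*$ the hyperbolic form. Let $C$ be a self-adjoint endomorphism of $\frs\cong\Lambda_+\subseteq\wedge^2U$, of trace $0$ and rank $r\in\{2,3\}$. As a tensor, $C=\sum_{i=1}^r\beta_iX_i\otimes X_i$ with linearly independent $X_i\in\Lambda_+$. Let $\frd$ have an orthogonal basis $(w_i)$ with $B(w_i,w_i)=\beta_i$, and put $\Omega=\sum_iw_i\wedge X_i$. Equation \eqref{eq:jacobi} says $\sum_i\beta_i\langle X_i,X_i\rangle=0$, which is the trace condition. We get a nilpotent admissible $\frs$-algebra $\frq(C)$ of dimension $8+r$, with $R=C$. \qed
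\end{example}

\begin{example}\label{ex:nX}
Let $\frs=\frsl(V)$. Write $\frn\perp H=(V\otimes\calT)\oplus\bF w$, where $\calT$ is the orthogonal sum of the symplectic planes with bases $x,x'$ and $y,y'$, and $w$ acts as $x^2$. Each of the elements
\[
X=y^2-\kappa y'^2\ \ (\kappa\in\bF^\times/\bF^{\times2}),\qquad X=y^2,\qquad X=y^2+xy',\qquad X=xy
\]
of $\frsp(\calT)$ commutes with $x^2$, so it defines a skew derivation. The $\frs$-algebra $(\frn\perp H)_X$ has dimension $11$. It is admissible, since $\frk$ is an isotropic line. \qed
\end{example}

\begin{proposition}\label{pr:R}
An admissible $\fra$ with $\dim\fra\leq11$, $\Omega_M=0$ and $R\neq0$ is similar to an algebra in Examples \ref{ex:n}, \ref{ex:q} or \ref{ex:nX}. Two of these have isomorphic double extensions if and only if they belong to the same example, with isomorphic $\frs$, and, respectively:
\begin{enumerate}
\item the modules $M'$ are isometric;
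\item the operators $C$ are conjugate under $\Aut(\frs)$ up to a scalar;
\item the elements $X$ are the same.
\end{enumerate}
\end{proposition}

\begin{proof}
Over $\overline\bF$ we have $\dim\calT=2$ or $4$. Suppose $\dim\calT=2$. The ideal in Lemma \ref{le:R}(3) is defined over $\bF$, and the image of $\rho(w)$ is a two-dimensional module. So $\frs$ is split and, after rescaling $B$, $\fra=\frn\perp\fra'$. Here $\dim\fra'\leq6$ and $V_1$ does not occur in $\fra'$. Thus $[\frs,\fra']$ is zero, absolutely irreducible, or all of $\fra'$. By admissibility and $\Omega_M=0$, $\fra'$ is an orthogonal module.

Suppose $\dim\calT=4$. As $\frd\ne0$, we get $\dim M=8$ and $\dim\frd\leq3$, so $\frd$ is abelian by Lemma \ref{le:small}. Then $\frk$ is central, and hence totally isotropic.

If $\frk=0$, then $\frd=\frh$. By Lemma \ref{le:R}(2), $U=\rho(\frd)M$ is totally isotropic, and $\rho(\frd)\subseteq(\wedge^2U)^\frs$. If $\dim U=2$, then $\dim\frd=1$ and $\fra$ is similar to $\frn\perp H$. If $\dim U=4$, then \eqref{eq:jacobi} says that $R$ has trace $0$. It also excludes $\dim\frd=1$, because $X\wedge X=0$ only for $X$ of rank $\le2$. Choosing a totally isotropic invariant complement of $U$, we get $\fra=\frq(R)$.

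If $\frk\neq0$, then $\dim\frk=1$ and $\dim\frd=3$, since $R\neq0$. By the previous paragraph, $\frk^\perp/\frk$ is similar to $\frn\perp H$. So $\fra$ is similar to $(\frn\perp H)_X$ for some $X\in\frsp(\calT)\setminus\bF x^2$ commuting with $x^2$. Modulo the inner derivation $x^2$, we have $X=A+xv$, where $A\in S^2W$, $v\in W$ and $W=\bF y+\bF y'$.

Any symplectic similarity of $\calT$ that preserves $\bF x$, tensored with an element of $\GL(V)$ of suitable determinant, extends to a similarity of $\frn\perp H$. We may therefore act by $\GL(W)$, rescale $x$, and add to $v$ any element in the image of $A$. Distinguishing whether $A$ has rank $2$, $1$ or $0$, we reach the listed elements.

We turn to isomorphisms. The three examples are distinguished by $\dim\frk$ and the rank of $R$. In the first two, $\fra=M+\frh$, so the map $f$ of Lemma \ref{le:rigid} is a similarity.

In Example \ref{ex:n}, $f$ preserves $\bF w$, so its multiplier is a square. Either $M'=H$, which is unique up to isometry as $\frs$ is split, or $f$ preserves $M'$. This gives (1). The converse follows from the action of $\GL(V)$ on $\frn$.

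In Example \ref{ex:q}, $f$ preserves $U=\calQ$. The bijections of $\calQ$ that are equivariant for some automorphism of $\frs$ are the maps $u\mapsto aub$. They act on $\Lambda_+$ as a scalar times an arbitrary element of $\Aut(\frs)$. Moreover, rescaling $\frd\oplus U$ gives a similarity between $\frq(C)$ and $\frq(\beta C)$ for any $\beta\ne0$. This proves (2).

In Example \ref{ex:nX}, the algebra $\frl=\bF x^2+\bF X$ of operators is an invariant. Its action on $x^\perp/\bF x$ determines $\kappa$ modulo squares, and is nilpotent in the last three cases. It is zero only for $X=xy$. Finally, all the elements of $\frl$ have square zero for $X=y^2$, but not for $X=y^2+xy'$.
\end{proof}

Assume next that $\Omega_M=0$ and $R=0$, that is, $\frh\subseteq\frk$. Then $\frh$ is a totally isotropic ideal dual to $\frl$, the quotient $\fre=\frk/\frh$ is a solvable quadratic Lie algebra, and
\begin{equation}\label{eq:dim}
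\dim\fra=\dim M+2\dim\frl+\dim\fre.
\end{equation}
If $\frl=0$, then $\frd=0$ and $\fra$ is an orthogonal module. By Lemma \ref{le:rigid}, two orthogonal modules have isomorphic double extensions if and only if they are similar.

\begin{example}\label{ex:m}
Let $M$ be an orthogonal module and let $0\neq X\in\frso(M)^\frs$. Let $\fre$ be a quadratic Lie algebra with trivial action of $\frs$, and let $Y$ be a skew derivation of $\fre$, of one of these types:
\begin{enumerate}
\item[(a)] $\fre$ is abelian (possibly $0$), $\ker Y$ is totally isotropic, and $\dim M+\dim\fre\le9$;
\item[(b)] $\dim M=4$, $\fre=\fro(E)\perp\bF w$ with $B(w,w)=1$, and $Y=t^*\wedge w$;
\item[(c)] $\dim M=4$, $\fre=\frn(U)$ with $B(w,w)=1$, and $0\ne Y\in\frsl(U)$.
\end{enumerate}
With $\frm=M\perp\fre$ and $\delta=X+Y$, we get the $\frs$-algebra $\frm_\delta$. \qed
\end{example}

\begin{proposition}\label{pr:m}
Up to similarity, the admissible $\fra$ with $\dim\fra\leq11$, $\Omega_M=0$, $R=0$ and $\dim\frl=1$ are those in Example \ref{ex:m}. The isomorphism class of $\frg(\frm_\delta)$ determines the type, and it determines and is determined by:
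\begin{enumerate}
\item[(a)] the pair $(\frm,\bF\delta)$, up to similarity;
\item[(b)] the pair $(M,\bF X)$ and the plane $E$, each up to isometry;
\item[(c)] the pair $(M,X)$ up to isometry and the scalar $\det Y$, modulo the rescalings $(X,Y)\mapsto(aX,aY)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $[\frd,\frd]\subseteq\frk$, the isotropic line $\frh$ is central. So $\fra=\frm_\delta$, with $\frm=M\perp\fre$, $\delta=X+Y$ and $X\neq0$. Also $\dim M\geq4$, so $\dim\fre\le5$.

Let $\frj\subseteq\frk$ be a nondegenerate ideal of $\frd$. Then $\frh\subseteq\frj^\perp$, and the element of $\frd$ inducing $\delta$ can be chosen in $\frj^\perp$. Thus $\frj$ gives a nondegenerate ideal of $\fre$ that is preserved by $Y$ and on which $Y$ is inner. Conversely, such an ideal of $\fre$ becomes an ideal of $\fra$ once an inner derivation is subtracted from $Y$. So $\fra$ is admissible if and only if $\fre$ has no such nonzero ideal.

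For abelian $\fre$, this means that $\ker Y$ is totally isotropic. Otherwise Lemma \ref{le:small} applies. It excludes $\fro(E)$, and in the other two cases $Y$ must be outer. This is also sufficient. Indeed, $\frn(U)$ is irreducible, and the proper nonzero nondegenerate ideals of $\fro(E)\perp\bF w$ are the lines $\bF(w+ct^*)$ and their orthogonals, none of which is preserved by $t^*\wedge w$. Rescaling $B$, and $t$ in case (b), gives the stated normalizations.

We claim that $\frg(\frm_\delta)\cong\frg(\frm'_{\delta'})$ if and only if some similarity $\frm\to\frm'$ carries $\delta$ to a nonzero multiple of $\delta'$ plus an inner derivation. The condition is clearly sufficient. Conversely, take $f$ and $Z$ as in Lemma \ref{le:rigid}. The map $Z$ preserves $M$, $\frd$, $\frk$ and $\frh$. On $\frm=(M+\frk)/\frh$ it induces a unipotent element of the centroid. This element is the identity on $[\frm,\frm]$ by Lemma \ref{le:small}, so it is an automorphism. Hence $fZ$ induces a similarity $\frm\to\frm'$. As $fZ[u,v]=[fu,fZv]$, it has the required effect on $\delta$. The claim is proved, and with it (a).

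In types (b) and (c), the multiplier of a similarity is a square, as it induces a similarity of $\frz(\fre)/\bF t^*$ or of $[\fre,\fre]/\frz(\fre)$. So the stated data are invariants. Conversely, in (b) take isometries of $M$ and $E$ that carry $X$ to $aX'$ and $\tau$ to $b\tau'$. Multiply them by $ab$, and put $t\mapsto bt'$, $t^*\mapsto a^2b\,t'^*$, $w\mapsto abw'$. This similarity carries $\delta$ to $a\delta'$. In (c), nonzero elements of $\frsl(U)$ with equal determinants are conjugate under $\GL(U)$, which acts on $\frn(U)$ with square multipliers.
\end{proof}

\begin{example}\label{ex:borel}
Let $\frs=\frsl(V)$ and $H=V\otimes\calT$. Fix nonzero $u_1,u_2\in\frsl(\calT)$ with $[u_1,u_2]=2u_2$. Let $\fre$ be a quadratic space, let $\alpha\in\fre$, and let $\pi_1,\pi_2\in\frso(\fre)$. On the orthogonal sum of $H$, $\fre$ and two hyperbolic planes with bases $p_i,p_i^*$, put
\begin{equation}\label{eq:borel}
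\Omega=p_1^*\wedge p_2^*\wedge(2p_2+\alpha)+p_1^*\wedge(u_1+\pi_1)+p_2^*\wedge(u_2+\pi_2).
\end{equation}
Equation \eqref{eq:jacobi} reduces to $[\pi_1,\pi_2]=2\pi_2$. We single out the following $\frs$-algebras, in which $\pi_2$ and $\alpha$ are zero unless they are specified:
\begin{itemize}
\item $\frb$, with $\fre=0$, and also $\frb\perp V_2$;
\item $\frb(\kappa)$ for $\kappa\in\bF^\times$, where $\fre=\bF[\epsilon]/(\epsilon^2-\kappa)$ with its norm form, and $\pi_1$ is the multiplication by $\epsilon$;
\item $\frb^+$, defined as $\frb(4)$ but with $\pi_1\alpha=2\alpha\neq0$;
\item $\frb^{\mathrm{nil}}$, where $\fre=\frsl(\calT)$ with its Killing form, and $\pi_1=\ad u_2$;
\item $\frb^{\mathrm{ad}}$, with the same $\fre$ and $\pi_i=\ad u_i$ for $i=1,2$. \qed
\end{itemize}
\end{example}

\begin{proposition}\label{pr:borel}
Up to similarity, the admissible $\fra$ with $\dim\fra\leq11$, $\Omega_M=0$, $R=0$ and $\dim\frl\geq2$ are those listed in Example \ref{ex:borel}. Their double extensions are pairwise non isomorphic.
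\end{proposition}

\begin{proof}
By \eqref{eq:dim}, $\dim M\leq7$. Since $\dim\frso(M)^\frs\geq2$, $M$ is $H$ or $H\perp V_2$, and $\frso(M)^\frs\cong\frs$. Hence $\frs$ is split and $\frl$ is a Borel subalgebra. Using $\GL(V)\times\GL(\calT)$, we may assume that $\frl=\bF u_1+\bF u_2$, and we may rescale the form on $H$ at will. If $M=H\perp V_2$, then $\fre=0$ and $V_2$ splits off. So let $M=H$. Then $\dim\fre\leq3$ and $\fre$ is abelian.

Lift $u_1,u_2$ to $p_1,p_2\in\frd$ spanning a totally isotropic plane. Since $[\frh,\frk]=0$, $\Omega$ has the form \eqref{eq:borel}. Changing the lifts adds to $\alpha$ an arbitrary element of $(\pi_1-2)\fre+\pi_2\fre$. So we may assume $\pi_1\alpha=2\alpha$, since $2$ is at most a simple eigenvalue of $\pi_1$. As in the previous proof, $\fra$ fails to be admissible exactly when, for some choice of lifts, $\ker\pi_1\cap\ker\pi_2\cap\alpha^\perp$ contains a non isotropic vector.

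If $\pi_2\neq0$, then $\dim\fre=3$ and $\frso(\fre)$ is split. The $2$-eigenspace of $\pi_1$ lies in $\pi_2\fre$, so we may take $\alpha=0$, and we obtain $\frb^{\mathrm{ad}}$. If $\pi_2=0$, then $\ker\pi_1$ is orthogonal to $\alpha$, so it must be totally isotropic. This leaves three cases: $\fre=0$; a plane with $\pi_1^2=\kappa\neq0$; and $\dim\fre=3$ with $\pi_1$ nilpotent and nonzero. Each pair $(\fre,\pi_1)$ is unique up to similarity, for given $\kappa$. The vector $\alpha$ can be nonzero only for $\kappa=4$, and then the isometries of $\fre$ commuting with $\pi_1$ rescale it freely.

The $\frl$-module $\fre$ is an invariant. It separates all these algebras except $\frb(4)$ and $\frb^+$. The extension $\frd/\frh\to\frl$ splits for the former and not for the latter.
\end{proof}

It remains to deal with $\Omega_M\neq0$. The invariant $3$-forms on $\frs\otimes\calJ$ correspond to the elements of $S^3\calJ$.

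\begin{lemma}\label{le:flag}
Let $\bF$ be algebraically closed, and let $\fra$ be an $\frs$-algebra with $\dim M\leq12$ and $\Omega_M\ne0$. Then one of the following holds:
\begin{enumerate}
\item $\Omega_M$ is given by some $c\in S^3\calJ$. If $\dim\calJ\le3$, then $c=e^2g$, with $e$ isotropic and $g$ orthogonal to $e$.
\item $M=(U\oplus U^*)\perp V_2$, where $U\cong H$ is totally isotropic, and $\Omega_M=\sum_ix_i\wedge\omega_i$. Here $(x_i)$ is an orthonormal basis of $V_2$, and $x_i\mapsto\omega_i$ is a module isomorphism onto $\Lambda_-\subseteq\wedge^2U$. In this case $\dim\fra\geq12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m\cdot m'$ be the projection of $[m,m']$ on $M$. As $M$ lies in the nilradical, this product is nilpotent. Choose a maximal chain $0=I_0\subset\dots\subset I_r$ of totally isotropic submodules of $M$, with irreducible quotients and $M\cdot I_j\subseteq I_{j-1}$. Then $M$ acts trivially on $N=I_r^\perp/I_r$. Otherwise, the last nonzero term of the sequence $M\cdot N$, $M\cdot(M\cdot N),\dots$ would be contained in $M\cdot N$ and orthogonal to it, and the chain could be extended.

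Splitting the flag formed by the $I_j$ and their orthogonals, we get $M=\bigoplus_{j=-r}^rM_j$. Here $M_j$ is irreducible for $j\ne0$, $M_i\perp M_j$ unless $i+j=0$, and $M\cdot M_j\subseteq\bigoplus_{i<j}M_i$. Hence, if $\Omega(M_i,M_j,M_k)\neq0$ with $i\geq j\geq k$, then $j+k>0$, and in particular $j>0$. Note that any nonzero $M_k+M_{-k}$ has dimension at least $3$. There are three cases.

If $i=j=k$ and $M_j=V_p$, then $V_p\subseteq\wedge^2V_p$. So $p\equiv2\pmod4$, and $2(p+1)\leq12$ gives $p=2$.

If exactly two indices agree and $M_j=V_p$, the third space contains some $V_q\subseteq\wedge^2V_p$ with $q\geq1$, and $2(p+1)+q+1\leq12$. As $\wedge^2V_1=V_0$, $\wedge^2V_2=V_2$ and $\wedge^2V_3=V_4\oplus V_0$, we get $p=q=2$.

If the indices are distinct, then $2\dim M_i+2\dim M_j\le9$. So $M_i\cong M_j\cong V_1$, and $M_k$ contains $V_2$. By dimension count, $k=0$, $M_0=V_2$ and $\dim M=11$. This is (2), with $U=M_{-i}\oplus M_{-j}$. As $\sum_i\omega_i\wedge\omega_i\neq0$, \eqref{eq:jacobi} fails unless $\frd\neq0$.

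If the third case does not occur, $\Omega_M$ only involves copies of $V_2$. If moreover $\dim\calJ\le3$, there is a single $j>0$ with $M_j\cong V_2$, say $M_{-j}=\frs\otimes e$. Only the triples $(j,j,j)$ and $(j,j,0)$ can then contribute, which gives (1).
\end{proof}

\begin{example}\label{ex:p}
Let $\frp=\frs\otimes(\epsilon)/(\epsilon^3)$ and $\frp'=\frs\otimes(\epsilon)/(\epsilon^4)$, where $(\epsilon^i)$ denotes an ideal of $\bF[\epsilon]$. Pair $\frs\otimes\epsilon^i$ with $\frs\otimes\epsilon^j$ by the Killing form when $i+j=3$, respectively $i+j=4$. Then $\frg(\frp)=\frs\otimes\bF[\epsilon]/(\epsilon^4)$ and $\frg(\frp')=\frs\otimes\bF[\epsilon]/(\epsilon^5)$. Writing $V_2=\frs\otimes v$, the map $1\otimes(\epsilon^2\wedge v)$ is a skew derivation of $\frp\perp V_2$. Let $\hat\frp$ be the corresponding double extension. We obtain the admissible $\frs$-algebras
\[
\frp,\quad\frp',\quad\frp\perp V_2,\quad\frp\perp H,\quad\frp\perp V_4,\quad\hat\frp,\quad\frp\perp\frn,
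\]
the last one only for split $\frs$. \qed
\end{example}

\begin{proposition}\label{pr:p}
If $\fra$ is admissible, $\dim\fra\le11$ and $\Omega_M\neq0$, then $\frg(\fra)$ is isomorphic to the double extension of exactly one of the algebras listed in Example \ref{ex:p}.
\end{proposition}

\begin{proof}
By Lemma \ref{le:flag}, $\Omega_M$ is given by $c=e^2g$, and $2\leq\dim\calJ\leq3$. A repeated factor of a cubic is rational, so we may take $e$ and $g$ over $\bF$. The action of $\frd$ on $\calJ$ annihilates $c$.

Suppose $g\notin\bF e$. Then $\dim\calJ=3$, $g$ is non isotropic and $M=\frs\otimes\calJ$. An element of $\frso(\calJ)$ annihilating $c$ preserves the lines $\bF e$ and $\bF g$. It kills $g$, then $e$, and so it is zero. Hence $\frd=0$ and $\frg(\fra)=\frs\otimes\calA$, for a unital commutative algebra $\calA$ of dimension $5$. The Jacobi identity makes $\calA$ associative. Take $u\in\calJ$ with $B(u,e)=1$ and $B(u,g)=0$. Modulo $\frs^*$, the elements $u^2$ and $u^3$ are nonzero multiples of $g$ and $e$, and $u^4\neq0$. Thus $\calA\cong\bF[\epsilon]/(\epsilon^5)$.

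Suppose now $c\in\bF e^3$ and that $\frd$ acts trivially on $\calJ$. If $\calJ_0$ is a hyperbolic plane containing $e$, then $\frs\otimes\calJ_0$ is a nondegenerate ideal similar to $\frp$. Its complement $\fra'$ is admissible, of dimension $\leq5$, with $\Omega_M=0$. By the previous results, $\fra'$ is similar to $0$, $V_2$, $H$, $V_4$ or $\frn$. The natural gradings provide $\frs$-linear similarities of $\frp$ with any multiplier $a^3$, and of $\fra'$ with any multiplier $b^4$. Every scalar has the form $a^3/b^4$, so the relative scale of the two forms does not affect the similarity class.

Finally, suppose $c\in\bF e^3$ and that $\frd$ acts non trivially on $\calJ$. Since $\frd$ kills $e$, we have $\dim\calJ=3$, $M=\frs\otimes\calJ$ and $\dim\frd\le2$. Moreover, $\rho=B(z,\cdot)Y$, where $0\neq z\in\frd$ and $Y=1\otimes(e\wedge v)$ with $v\in e^\perp\setminus\bF e$. Equation \eqref{eq:jacobi} gives $B(z,z)\,Y\wedge Y=0$. As $Y$ has rank $6$, $z$ is isotropic. So $\frd$ is a hyperbolic plane and $\fra$ is similar to $\hat\frp$.

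The seven algebras are distinguished by their structure as modules, except for $\frp'$ and $\frp\perp V_2$, which have different nilpotency classes.
\end{proof}

By Lemma \ref{le:rigid}, the vanishing of $\Omega_M$, the vanishing of $R$ and the dimension of $\frl$ depend only on the Lie algebra $\frg(\fra)$. We have thus proved our main result.

\begin{theorem}\label{th:main}
Over any field of characteristic $0$, the non solvable irreducible quadratic Lie algebras of dimension $\leq17$ are, up to isomorphism:
\begin{enumerate}
\item the simple Lie algebras of dimension $\leq17$;
\item the algebras $T_0^\star(\frs)$, with $\frs$ simple of dimension $6$ or $8$;
\item the double extensions of four-dimensional quadratic spaces $E$ by $\frso(E)$, one for each similarity class of $E$;
\item the algebras $\frg(\fra)$, where $\frs$ is simple of dimension $3$ and $\fra$ is
\begin{enumerate}
\item an orthogonal module of dimension $\leq11$, taken up to similarity, or
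\item an algebra in Examples \ref{ex:n}, \ref{ex:q} or \ref{ex:nX}, taken up to the equivalence in Proposition \ref{pr:R}, or
\item an algebra in Example \ref{ex:m}, taken up to the equivalence in Proposition \ref{pr:m}, or
\item one of the algebras listed in Examples \ref{ex:borel} and \ref{ex:p}.
\end{enumerate}
\end{enumerate}
There are no further isomorphisms among these algebras.
\end{theorem}

\section{Classification over algebraically closed fields and over the real field}\label{se:closed}

Let $\bF$ be algebraically closed, and put $K=V_3\otimes\bF^2$. We need some notation for the data.

In Example \ref{ex:q}, write $U=V\otimes L$ with $\dim L=2$. Then $\Lambda_+=S^2L$, and the traceless tensors $C$ form $S^4L$. So $C$ is a binary quartic, and its rank is the dimension of the span of its second derivatives. Up to $\GL(L)$, the quartics with a multiple root are $x^4$, $x^3y$, $x^2y^2$ and $x^4+x^2y^2$, of ranks $1,2,3,3$. Those with distinct roots are the quartics $S_j$, classified by their invariant $j\in\bF$. They have rank $3$, except for $S_{1728}=x^4+y^4$, which has rank $2$.

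Let $D_\lambda=\diag(\lambda,-\lambda)$. Let $D'_\lambda$ be the sum of two Jordan blocks of size $2$ with eigenvalues $\lambda$ and $-\lambda$, and let $N_k$ be the nilpotent Jordan block of size $k$. In Example \ref{ex:m}(a), we denote $\frm_\delta$ by $[M;X;Y]$, omitting $Y$ if $\fre=0$. Here $X$ is written on the only multiplicity space of dimension $>1$. Types (b) and (c) are denoted by $[H;X;\fro]$ and $[H;X;\frn_\nu]$, where $\nu=\det Y$.

\begin{theorem}\label{th:closed}
Let $\bF$ be algebraically closed. The non solvable irreducible quadratic Lie algebras of dimension $\leq17$ are the fourteen algebras of dimension $\leq13$ in \cite[Theorem 3.16]{BE}, together with the following ones. Here $\lambda,\mu,\kappa\in\bF^\times$, $\nu\in\bF$ and $X\in\{D_1,N_2\}$.
\begin{enumerate}
\item Dimension $14$: the simple algebra $G_2$, and $\frg(\fra)$ for $\fra$ among
\begin{gather*}
V_2\perp V_4,\quad2H,\quad K,\quad\frn\perp V_2,\quad\frb,\\
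[2V_2;D_1],\quad[H;N_2;D_1],\quad[H;D_1;D_\lambda].
\end{gather*}
\item Dimension $15$: the simple algebra $\frsl_4$, and $\frg(\fra)$ for $\fra$ among
\begin{gather*}
V_8,\quad3V_2,\quad V_4\perp H,\quad\frn\perp H,\quad\frp',\quad\frp\perp V_2,\\
[H\perp V_2;X],\quad[H;X;N_3].
\end{gather*}
\item Dimension $16$: $T_0^\star(\frsl_3)$, the double extension of $\bF^4$ by $\frso_4$, and $\frg(\fra)$ for $\fra$ among
\begin{gather*}
V_2\perp V_6,\quad2V_4,\quad2V_2\perp H,\quad\frn\perp V_4,\quad\frq(x^3y),\quad\frq(x^4+y^4),\\
\frb(\kappa),\quad\frb^+,\quad\frp\perp H,\quad[K;X],\quad[2V_2;D_1;D_\lambda],\\
[2H;D_1\oplus D_\lambda],\quad[2H;X\oplus0],\quad[2H;D_1\oplus N_2],\\
[2H;D'_1],\quad[2H;D'_0],\quad[2H;N_4],\\
[H;D_1;D_\lambda\oplus D_\mu],\quad[H;D_1;D'_\lambda],\quad[H;X;D'_0],\\
[H;N_2;D_1\oplus D_\lambda],\quad[H;N_2;D'_1].
\end{gather*}
\item Dimension $17$: $\frg(\fra)$ for $\fra$ among the four algebras in Example \ref{ex:nX} and
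\begin{gather*}
V_{10},\quad V_6\perp H,\quad V_2\perp K,\quad V_2\perp2H,\quad2V_2\perp V_4,\\
\frn\perp2V_2,\quad\frq(x^2y^2),\quad\frq(x^4+x^2y^2),\quad\frq(S_j)\ \ (j\ne1728),\\
\frb\perp V_2,\quad\frb^{\mathrm{nil}},\quad\frb^{\mathrm{ad}},\quad\frp\perp V_4,\quad\frp\perp\frn,\quad\hat\frp,\\
[H\perp V_4;X],\quad[3V_2;D_1\oplus0],\quad[3V_2;N_3],\quad[2V_2;D_1;N_3],\\
[H\perp V_2;D_1;D_\lambda],\quad[H\perp V_2;N_2;D_1],\\
[H;X;N_5],\quad[H;D_1;N_3\oplus D_\lambda],\quad[H;N_2;N_3\oplus D_1],\\
[H;X;\fro],\quad[H;D_1;\frn_\nu],\quad[H;N_2;\frn_0],\quad[H;N_2;\frn_1].
\end{gather*}
\end{enumerate}
The only isomorphisms come from changing the sign of $\lambda$ or $\mu$, from exchanging $\lambda$ and $\mu$, and from replacing $\lambda$ by $\lambda^{-1}$ in $[2H;D_1\oplus D_\lambda]$ or in $[H;N_2;D_1\oplus D_\lambda]$.
\end{theorem}

\begin{proof}
We apply Theorem \ref{th:main}. Orthogonal modules are determined by their multiplicities. Up to dimension $11$ they are the sums of copies of $V_2$, $H$, $V_4$, $V_6$, $K$, $V_8$ and $V_{10}$. Only Example \ref{ex:m}(a) needs further comment. There, $M$ is one of $H$, $2V_2$, $H\perp V_2$, $2H$, $K$, $3V_2$ and $H\perp V_4$.

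An element of an orthogonal (respectively symplectic) Lie algebra is determined, up to isometry, by its Jordan form. The blocks with eigenvalues $\lambda$ and $-\lambda$ match, and the nilpotent blocks of each even (respectively odd) size occur an even number of times \cite{BC}. The kernel of $Y$ is totally isotropic if and only if $Y$ has no block $N_1$. So, if $\fre\neq0$, then $Y$ is one of
\[
D_\lambda,\quad N_3,\quad D_\lambda\oplus D_\mu,\quad D'_\lambda,\quad D'_0,\quad N_5,\quad N_3\oplus D_\lambda .
\]
Finally, the pair $(X,Y)$ is rescaled so that $1$ is an eigenvalue of $X$ if $X$ is not nilpotent, and otherwise of $Y$ if $Y$ is not nilpotent.
\end{proof}

Over $\bR$, $\frs$ is $\frsl_2(\bR)$ or $\frsu_2$. The multiplicity spaces of an orthogonal module are real quadratic spaces for even $p$. For odd $p$ they are real symplectic spaces if $\frs=\frsl_2(\bR)$, and quaternionic hermitian spaces if $\frs=\frsu_2$.

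\begin{theorem}\label{th:real}
Over $\bR$, item (2) of Theorem \ref{th:main} consists of the cases $\frs=\frsl_2(\bC)$, $\frsl_3(\bR)$, $\frsu_3$ and $\frsu_{2,1}$, and item (3) of the signatures $(4,0)$, $(3,1)$ and $(2,2)$. The isomorphism classes in item (4) are as follows.
\begin{enumerate}
\item Orthogonal modules are classified by the dimensions and signatures of the multiplicity spaces, up to reversing all the signatures at once. The modules $M'$ in Example \ref{ex:n} are classified by the same invariants, with no reversal.
\item In Example \ref{ex:q}, for $\frsl_2(\bR)$, $C$ is a real binary quartic of rank $\geq2$, up to $\GL_2(\bR)$ and sign. For $\frsu_2$, $C=\diag(1,-t,t-1)$ with $0\le t\le\frac12$.
\item Example \ref{ex:nX} gives five algebras, with $\kappa=\pm1$. Example \ref{ex:p} gives thirteen. Example \ref{ex:borel} gives five algebras and the family $\frb(\kappa)$, $\kappa\in\bR^\times$.
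\item In Example \ref{ex:m}(a), the classes are given by the conjugacy classes of $\delta$, on $\fre$ and on the multiplicity spaces, under the groups $\mathrm{O}(p,q)$, $\mathrm{Sp}_{2k}(\bR)$ and $\mathrm{Sp}(p,q)$, whose normal forms are listed in \cite{BC}. They are taken up to rescaling $\delta$, changing the sign of all the forms, and changing the sign of the real symplectic forms alone.
\item In Example \ref{ex:m}(b) and (c), there are five pairs $(M,\bR X)$. Either $\frs=\frsl_2(\bR)$ and $X$ is hyperbolic, elliptic or nilpotent, or $\frs=\frsu_2$ and $M$ is positive or negative definite. Type (b) gives fifteen algebras, according to this pair and the signature of $E$. In type (c), either $X^2=\pm1$ and $\det Y\in\bR$ is the parameter, or $X$ is nilpotent and $\det Y\in\{0,1,-1\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
This is Theorem \ref{th:main} for $\bF=\bR$. Multipliers reduce to $\pm1$. Inner automorphisms of $\frs$ are induced by isometries commuting with $\frso(M)^\frs$. The outer automorphism of $\frsl_2(\bR)$ is induced by an element of $\GL(V)$ of determinant $-1$, which multiplies the form on $V_p$ by $(-1)^p$. For $\frsu_2$, the operator $C$ is diagonalized by $\mathrm{SO}(3)$, and an eigenvalue of largest absolute value is scaled to $1$. The rest follows from Sylvester's law of inertia and Propositions \ref{pr:R} and \ref{pr:m}.
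\end{proof}

We return to an algebraically closed field and drop the bound on the dimension. The center of $\frg(\fra)$ is $\frk\cap\frz(\frd)$. If $\frg(\fra)$ is perfect, then its center is zero and its radical is nilpotent, so $\frk=0$. Conversely, if $\frk=0$, the center is zero and $\frg(\fra)$ is perfect.

\begin{example}\label{ex:19}
Let $M$ be as in Lemma \ref{le:flag}(2), and let $\frd$ have an orthonormal basis $w_1,w_2$. For $t\neq0,-1$, take orthogonal $X_1,X_2\in\Lambda_+$ with $\langle X_1,X_1\rangle=1$ and $\langle X_2,X_2\rangle=t$. Rescale the $\omega_i$ so that $\sum_i\langle\omega_i,\omega_i\rangle=-1-t$. Then
\[
\Omega=\textstyle\sum_ix_i\wedge\omega_i+w_1\wedge X_1+w_2\wedge X_2
\]
satisfies \eqref{eq:jacobi}. It defines a graded nilpotent $\frs$-algebra $\fra_t=U^*\oplus(V_2\oplus\frd)\oplus U$, generated by $U^*$, with $\frk=0$. So $\frg(\fra_t)$ is perfect and irreducible, of dimension $19$.

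Assume $\frg(\fra_t)\cong\frg(\fra_{t'})$. The map $Z$ of Lemma \ref{le:rigid} is the identity modulo the derived algebra. Being in the centroid, it is the identity on every quotient of the lower central series. So $f$ induces a similarity of the associated graded algebras, which are $\fra_t$ and $\fra_{t'}$. A similarity preserves, up to a common factor, the eigenvalues $1,t$ of the form $\langle\rho(\cdot),\rho(\cdot)\rangle$ on $\frd$ relative to $B$. Hence $t'=t^{\pm1}$. \qed
\end{example}

\begin{theorem}\label{th:finite}
Let $\bF$ be algebraically closed. Up to isomorphism, the number of non solvable irreducible quadratic Lie algebras of dimension $n$ is finite if and only if $n\leq13$ or $n=15$. The number of perfect ones is finite if and only if $n\le16$ or $n=18$.
\end{theorem}

\begin{proof}
For $n\leq17$, both statements are read off Theorem \ref{th:closed}, where $\frq(S_j)$ is the only family with $\frk=0$.

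There are orthogonal modules $M'$ of every dimension $\geq3$. For $\fra=[H;D_1;D_\lambda]\perp M'$, the eigenvalues of $\frd$ on $M$ and on $\frk/\frh$ determine $\lambda^2$. This gives infinitely many algebras in each dimension $n\ge17$. For $\fra=\frq(S_j)\perp M'$, the map $f$ of Lemma \ref{le:rigid} is a similarity, so $R$, and hence $j$, is an invariant. This gives infinitely many perfect algebras in each dimension $n\geq20$. Example \ref{ex:19} covers $n=19$.

Let finally $\frg(\fra)$ be perfect and irreducible of dimension $18$. If $\dim\frs>3$, the argument of Proposition \ref{pr:levi} leaves only $\frs=\frsl_2\oplus\frsl_2$, with $\fra$ the sum of the two adjoint modules. Then $\fra$ has no nonzero totally isotropic submodule, so it is abelian, and at most one algebra arises. So let $\frs=\frsl_2$, with $\dim\fra=12$, $\frk=0$ and $\fra$ nilpotent.

Suppose $\Omega_M=0$. If $R=0$, then $\frd=\frh=0$ and $\fra$ is one of finitely many orthogonal modules. If $R\ne0$ and $\dim\calT=2$, Lemma \ref{le:R} shows that $\fra$ is the sum of $\frn$ and an orthogonal module. If $R\neq0$ and $\dim\calT=4$, then $\frd$ is nilpotent of dimension $\le4$, hence abelian by Lemma \ref{le:small}. By Lemma \ref{le:R}(2) it embeds in $S^2L$, for a totally isotropic $L\subseteq\calT$, so $\dim\frd\leq3$. Thus $M=2H\perp V_2$ and $\dim\frd=1$, and $\fra$ is similar to $\frn\perp H\perp V_2$.

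Suppose that case (1) of Lemma \ref{le:flag} holds. If $\dim\calJ=4$, then $\frg(\fra)=\frsl_2\otimes\calA$, with $\calA$ unital, commutative and associative of dimension $6$. There are finitely many such $\calA$ \cite{Poonen}. If $\dim\calJ=3$, then $\frd$ has dimension $3$ and embeds in $\frso(\calJ)$, which contradicts solvability. If $\dim\calJ=2$, then $\fra=\frp\perp\fra'$ as in Proposition \ref{pr:p}. Here $\dim\fra'=6$, and Section \ref{se:any} leaves finitely many possibilities.

In case (2) of Lemma \ref{le:flag}, $\Omega=\sum_ix_i\wedge\omega_i+w\wedge X$ with $B(w,w)=1$. By \eqref{eq:jacobi}, $X\wedge X=-\sum_i\omega_i\wedge\omega_i$ is a nonzero element of $\wedge^4U$. So $X$ is a non isotropic element of $\Lambda_+$, and it is unique up to module automorphisms of $U$. The $\omega_i$ are then determined up to a common sign, so only one algebra arises.
\end{proof}

\section{Conclusion and open question}

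Theorem \ref{th:main} reduces the study of all quadratic Lie algebras of dimension $\le17$ to the solvable case, and it gives the perfect ones, as orthogonal sums of perfect irreducible algebras.

We do not obtain a list in all dimensions, and such a list would contain the solvable ones. Indeed, let $\frd$ be solvable and irreducible of dimension $m\geq2$, and take a central $z\neq0$ in $\frd$, which is necessarily isotropic. For $0\ne X\in\frso(H)^\frs$, the $3$-form $\Omega_\frd+z\wedge X$ makes $H\perp\frd$ an admissible $\frs$-algebra. Its double extension is irreducible of dimension $m+10$, and $\frd$ is the centralizer of its Levi subalgebra. So our bound $17$ corresponds to dimension $7$, the range in which solvable quadratic Lie algebras are currently described over arbitrary fields \cite{BR}. The complete classification in dimension $18$ remains open.

\begin{thebibliography}{99}

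\bibitem{AC} D.~V. Alekseevsky and V. Cort\'es, \emph{Classification of indefinite hyper-K\"ahler symmetric spaces}, Asian J. Math. \textbf{5} (2001), 663--684.

\bibitem{BE} S. Benayadi and A. Elduque, \emph{Classification of quadratic Lie algebras of low dimension}, J. Math. Phys. \textbf{55} (2014), 081703; arXiv:1404.5174.

\bibitem{BR} P. Benito and J. R\'andez-Ib\'a\~nez, \emph{Solvable quadratic Lie algebras up to dimension 7}, arXiv:2608.04188.

\bibitem{BC} N. Burgoyne and R. Cushman, \emph{Conjugacy classes in linear groups}, J. Algebra \textbf{44} (1977), 339--362.

\bibitem{CS} R. Campoamor-Stursberg, \emph{Quasi-classical Lie algebras and their contractions}, Internat. J. Theoret. Phys. \textbf{47} (2008), 583--598.

\bibitem{CBR} D. Conti, V. del Barco and F.~A. Rossi, \emph{Uniqueness of ad-invariant metrics}, arXiv:2103.16477.

\bibitem{DU} M.~T. Duong and R. Ushirobira, \emph{Solvable quadratic Lie algebras of dimensions $\leq8$}, arXiv:1407.6775.

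\bibitem{FS} G. Favre and L.~J. Santharoubane, \emph{Symmetric, invariant, non-degenerate bilinear form on a Lie algebra}, J. Algebra \textbf{105} (1987), 451--464.

\bibitem{Kath} I. Kath, \emph{Nilpotent metric Lie algebras of small dimension}, J. Lie Theory \textbf{17} (2007), 41--61.

\bibitem{KO1} I. Kath and M. Olbrich, \emph{Metric Lie algebras and quadratic extensions}, Transform. Groups \textbf{11} (2006), 87--131.

\bibitem{KO2} I. Kath and M. Olbrich, \emph{The classification problem for pseudo-Riemannian symmetric spaces}, arXiv:math/0612101.

\bibitem{MR} A. Medina and Ph. Revoy, \emph{Alg\`ebres de Lie et produit scalaire invariant}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 553--561.

\bibitem{PU} G. Pinczon and R. Ushirobira, \emph{New applications of graded Lie algebras to Lie algebras, generalized Lie algebras, and cohomology}, J. Lie Theory \textbf{17} (2007), 633--667.

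\bibitem{Poonen} B. Poonen, \emph{Isomorphism types of commutative algebras of finite rank over an algebraically closed field}, Contemp. Math. \textbf{463} (2008), 111--120.

\end{thebibliography}

\end{document}
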